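\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}
\numberwithin{equation}{section}

\title{Colorings and Dimension Raising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Austin and Virk proved that $\asdim(Y)\leq \asdim(X)+n-1$ whenever $f\colon X\to Y$ is a coarse, coarsely surjective, coarsely $n$-to-$1$ map of proper metric spaces. Their argument rests on the dimension theory of Higson coronas. We give a short proof directly from the definition of asymptotic dimension, using two pigeonhole arguments and an induction over finitely many scales. It applies to all metric spaces. It also gives the same bound for the asymptotic Assouad--Nagata dimension, and recovers the fact that $f$ preserves the asymptotic dimension if it is coarsely open.
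\end{abstract}

\maketitle

\section{Introduction}

Asymptotic dimension is the large scale counterpart of covering dimension, and much of its theory is modeled on classical theorems of topology. One of these is the dimension raising theorem of Hurewicz: a closed surjection of metric spaces whose fibers have at most $n$ points increases the dimension by at most $n-1$.

Miyata and Virk \cite{MV} identified the appropriate maps in large scale. These are the coarsely $n$-to-$1$ maps, for which the preimage of a bounded set splits into $n$ bounded pieces, with uniform control on the diameters. By pushing a cover forward they obtained a multiplicative estimate.

\begin{Theorem}[Theorem 1.4 of \cite{MV}]\label{MVRaising}
If $f\colon X\to Y$ is a coarse, coarsely surjective, coarsely $n$-to-$1$ map of metric spaces, then
$$\asdim(Y)\leq n\,(\asdim(X)+1)-1.$$
\end{Theorem}

The additive estimate of Hurewicz was established by Austin and Virk \cite{AV} for proper spaces. The purpose of this paper is to give an elementary proof of their theorem, in the following form.

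\begin{Theorem}\label{Main}
If $f\colon X\to Y$ is a coarse, coarsely surjective, coarsely $n$-to-$1$ map of metric spaces, then
$$\asdim(Y)\leq \asdim(X)+n-1.$$
\end{Theorem}

The proof in \cite{AV} shows that $f$ induces an $n$-to-$1$ map of Higson coronas and then invokes three results. The first is Theorem \ref{MVRaising}, which makes $\asdim(Y)$ finite. The second is the dimension raising theorem for normal spaces \cite[Theorem 3.3.7]{E}, needed because coronas are in general not metrizable. The third is the theorem of Dranishnikov, Keesling and Uspenskij \cite{DKU} and Dranishnikov \cite{Dr} that a finite asymptotic dimension equals the dimension of the corona. Kasprowski \cite{K} independently treated quotients by finite groups by way of the corona. Dydak \cite[Theorem 16.5]{Dy} later extended the inequality to large scale spaces, so the absence of properness in Theorem \ref{Main} is not new. His proof also passes to compact boundaries and applies \cite[Theorem 3.3.7]{E}.

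Our proof uses no compactification and none of these results. Let $m=\asdim(X)$. We first color $X$ with $m+1$ colors so that no color can persist for long in a moving preimage, provided that no sheet of the preimage appears or disappears (Theorem \ref{Coloring}). We then label a small ball in $Y$ by
$$
(\text{the number of sheets over it})+(\text{the largest color over it}).
$$
This label has only $m+n$ possible values. Both summands are monotone under inclusion, so if enlarging the ball does not change the sum, then it changes neither summand. This yields the required decomposition of $Y$ into $m+n$ sets.

Several ingredients have familiar sources. The induction over rapidly growing scales is the mechanism of the finite union theorem of Bell and Dranishnikov \cite{BD}; see also \cite{BDLM}. Enlarging a ball until a count stabilizes is a form of the usual gap argument that converts covers of small multiplicity into disjoint families, as in \cite[Section 2]{DV}. The label imitates the classical induction on dimension plus multiplicity \cite[Section 1.12]{E}. Our contribution is the coloring, which comes from the nested moats of Section \ref{SecMoats}, and its combination with the label.

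The proof is complete with Theorem \ref{Raise}. Afterwards we record two by-products: the additive bound for the asymptotic Assouad--Nagata dimension, which we have not found in the literature, and the theorem of \cite{AV} on coarsely open maps.

\section{Preliminary Definitions}

All spaces are metric. For a subset $A$ and $r\geq 0$, let $N(A,r)$ be the set of points within distance $r$ of some point of $A$, and write $N(x,r)=N(\{x\},r)$. An \textbf{$r$-chain} is a finite sequence of points in which consecutive terms are at distance at most $r$.

The controls $\alpha,\beta,\omega$ below are functions $(0,\infty)\to(0,\infty)$. We take them to be nondecreasing, which is no loss of generality.

\begin{Definition}
We write $\asdim(X)\leq m$, with \textbf{control} $\alpha$, if for every $r>0$ the space $X$ can be partitioned into $m+1$ possibly empty sets, in each of which every $r$-chain has diameter at most $\alpha(r)$.
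\end{Definition}

This is the usual definition, since the $r$-components of such a set form a uniformly bounded $r$-disjoint family, and conversely. We refer to the $m+1$ sets as colors.

\begin{Definition}
A map $f\colon X\to Y$ is:
\begin{enumerate}
\item \textbf{coarse}, with control $\omega$, if preimages of bounded sets are bounded and $\diam(A)\leq r$ implies $\diam(f(A))\leq\omega(r)$;
\item \textbf{coarsely $n$-to-$1$}, with control $\beta$, if the preimage of each set of diameter at most $r$ is covered by $n$ sets of diameter at most $\beta(r)$;
\item \textbf{coarsely surjective} if $Y=N(f(X),K)$ for some $K$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{Surjective}
Suppose $Y=N(f(X),K)$. Giving each point of $Y$ the color of a point of $f(X)$ within distance $K$ turns a control $\alpha$ for $f(X)$ into the control $\alpha(r+2K)+2K$ for $Y$. Thus $\asdim(Y)=\asdim(f(X))$, and coarsely surjective maps may be assumed surjective.
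\end{Remark}

The following observation is well known; compare \cite[Section 4]{DV}.

\begin{Lemma}\label{Chains}
Suppose $f\colon X\to Y$ is coarsely $n$-to-$1$ with control $\beta$. If $C$ is an $s$-chain in $X$ and $\diam(f(C))\leq D$, then $\diam(C)\leq n(\beta(D)+s)$.
\end{Lemma}

\begin{proof}
After shortening $C$ it suffices to estimate the distance between its ends. Cover $C$ by $n$ sets of diameter at most $\beta(D)$. Start at the first term, choose a set containing it, jump to the last term in that set, take one step along $C$, and repeat. No set is chosen twice, so we reach the end after at most $n$ jumps and $n$ steps.
\end{proof}

\section{Moats}\label{SecMoats}

This section concerns a single space $X$. We construct finitely many sets, at prescribed scales, so that each point lies in $n$ of them whose surrounding moats are far apart.

\begin{Definition}
The \textbf{moat} of width $\rho>0$ around $V\subset X$ is
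$$M(V,\rho)=N(V,3\rho)\setminus N(V,2\rho).$$
\end{Definition}

The triangle inequality gives two properties:
\begin{itemize}
\item[(M1)] each point of $M(V,\rho)$ is at distance more than $\rho$ from each point of $N(V,\rho)$;
\item[(M2)] a $\rho$-chain that meets $V$ and avoids $M(V,\rho)$ is contained in $N(V,2\rho)$.
\end{itemize}

\begin{Proposition}\label{Moats}
Suppose $\asdim(X)\leq m$ with control $\alpha$. Let $n\geq 1$ and $L=\sum_{j=0}^{n-1}(m+1)^j$, and let $\rho_1,\ldots,\rho_L$ be positive numbers with $\rho_{l+1}\geq 3\rho_l$. Then there are sets $V_{l,i}\subset X$, for $1\leq l\leq L$ and $0\leq i\leq m$, such that:
\begin{enumerate}
\item every $5\rho_l$-chain in $V_{l,i}$ has diameter at most $\alpha(5\rho_l)$;
\item if $x\in F\subset X$ and $F$ is covered by $n$ sets of diameter at most $\rho_1$, then for some pair $(l,i)$ we have $x\in V_{l,i}$ and $F\cap M(V_{l,i},\rho_l)=\emptyset$.
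\end{enumerate}
\end{Proposition}

\begin{proof}
There are $L$ words of length less than $n$ in the letters $0,\ldots,m$, counting the empty word. List them as $w_1,\ldots,w_L$ with longer words first, and write $\rho_w=\rho_l$ when $w=w_l$. Put $V_\emptyset=X$. Once $V_w$ is defined, intersect it with a partition of $X$ at scale $5\rho_w$. This splits $V_w$ into sets $V_{w0},\ldots,V_{wm}$ in which $5\rho_w$-chains have diameter at most $\alpha(5\rho_w)$. The sets $V_{l,i}=V_{w_l i}$ satisfy (1).

To prove (2), take the word $i_1\ldots i_n$ with $x\in V_{i_1\ldots i_n}$. For $1\leq j\leq n$ put
$$U_j=V_{i_1\ldots i_j},\qquad \lambda_j=\rho_{i_1\ldots i_{j-1}}.$$
Each $(U_j,\lambda_j)$ is one of the pairs $(V_{l,i},\rho_l)$, and $x\in U_j$. For $k>j$ we have $U_k\subset U_j$ and $3\lambda_k\leq\lambda_j$. Hence $N(U_j,\lambda_j)$ contains $x$ and all the later moats $M(U_k,\lambda_k)$.

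Suppose $F$ meets all $n$ moats, and choose a point of $F$ in each. By (M1), these points together with $x$ are $n+1$ points of $F$ at mutual distances greater than $\rho_1$. This contradicts the assumption on $F$.
\end{proof}

\section{Main Results}

Given $f\colon X\to Y$, an \textbf{$(R,s)$-ribbon} is a sequence $G_0,\ldots,G_T$ of nonempty subsets of $X$ such that $\diam(f(G_t))\leq R$ for all $t$, and
$$G_t\subset N(G_{t+1},s),\qquad G_{t+1}\subset N(G_t,s)\qquad\text{for } t<T.$$
Its \textbf{size} is the diameter of $f(G_0\cup\dots\cup G_T)$. Any point of any member of a ribbon can be continued in both directions to an $s$-chain $z_0,\ldots,z_T$ with $z_t\in G_t$.

The next theorem is the core of the argument.

\begin{Theorem}\label{Coloring}
Suppose $f\colon X\to Y$ is coarse and coarsely $n$-to-$1$, with controls $\omega$ and $\beta$, and $\asdim(X)\leq m$. Let $R>0$ and $s\geq\beta(2R)$. Then there are a coloring $c\colon X\to\{0,\ldots,m\}$ and a number $D$ with the following property: if some color occurs in every member of an $(R,s)$-ribbon, then the ribbon has size at most $D$.
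\end{Theorem}

\begin{proof}
Let $\alpha$ be a control for $X$. Define increasing scales and nondecreasing bounds by
\begin{equation}\label{Scales}
\rho_1=s,\qquad D_l=\omega\big(\alpha(5\rho_l)+6\rho_l\big)+2R,\qquad \rho_{l+1}=3\rho_l+n\big(\beta(D_l)+s\big),
\end{equation}
and take the sets $V_{l,i}$ of Proposition \ref{Moats}. For $x\in X$ the set $F(x)=f^{-1}(N(f(x),R))$ is covered by $n$ sets of diameter at most $s$. So we may choose a pair $(l,i)$ with
\begin{equation}\label{Choice}
x\in V_{l,i}\qquad\text{and}\qquad F(x)\cap M(V_{l,i},\rho_l)=\emptyset.
\end{equation}
Call $l$ the \textbf{level} of $x$ and put $c(x)=i$. The theorem, with $D=D_L$, is the case $l=L$ of the following claim, which we prove by induction on $l$.

\smallskip
\noindent\emph{Claim. If $G_0,\ldots,G_T$ is an $(R,s)$-ribbon and each $G_t$ contains a point $x_t$ of color $i$ and level at most $l$, then the ribbon has size at most $D_l$.}
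\smallskip

Call an index $t$ \emph{high} if $x_t$ has level exactly $l$. If no index is high, then $l>1$ and the inductive hypothesis applies. Otherwise fix a high index $t_0$ and an $s$-chain $z_0,\ldots,z_T$ with $z_t\in G_t$ and $z_{t_0}=x_{t_0}$. Let $Z$ be the subsequence of terms with high indices.

Consider a block of consecutive indices, none of them high; such blocks exist only if $l>1$. The corresponding part of the ribbon has size at most $D_{l-1}$ by induction. By Lemma \ref{Chains}, the corresponding part of the chain has diameter at most $n(\beta(D_{l-1})+s)\leq\rho_l-2s$. Therefore $Z$ is a $\rho_l$-chain, and every $z_t$ lies in $N(Z,\rho_l)$.

For high $t$ we have $z_t\in G_t\subset F(x_t)$, so $Z$ avoids $M(V_{l,i},\rho_l)$ by \eqref{Choice}. Since $z_{t_0}\in V_{l,i}$, property (M2) gives $Z\subset N(V_{l,i},2\rho_l)$. Moving each term of $Z$ by at most $2\rho_l$ into $V_{l,i}$ produces a $5\rho_l$-chain, whose diameter is at most $\alpha(5\rho_l)$. Every $z_t$ is within $3\rho_l$ of this chain, so
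$$\diam\{z_0,\ldots,z_T\}\leq\alpha(5\rho_l)+6\rho_l.$$
As $f(G_t)\subset N(f(z_t),R)$ for all $t$, the ribbon has size at most $D_l$.
\end{proof}

\subsection{Dimension raising theorem for coarsely $n$-to-$1$ maps}

We can now prove Theorem \ref{Main}.

\begin{Theorem}\label{Raise}
If $f\colon X\to Y$ is a coarse, coarsely surjective, coarsely $n$-to-$1$ map of metric spaces, then
$$\asdim(Y)\leq\asdim(X)+n-1.$$
\end{Theorem}

\begin{proof}
We may assume that $m=\asdim(X)$ is finite and, by Remark \ref{Surjective}, that $f$ is surjective. Fix $r>0$. Put $R=2(m+n+1)r$ and $s=\beta(2R)$, and take $c$ and $D$ from Theorem \ref{Coloring}.

Let $G\subset X$ be nonempty with $\diam(f(G))\leq R$. Let $\sigma(G)$ be the largest number of points of $G$ at mutual distances greater than $s$, so that $1\leq\sigma(G)\leq n$. Define
$$\mu(G)=\sigma(G)+\max c(G)\in\{1,\ldots,m+n\}.$$
Both summands are nondecreasing under inclusion.

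For $y\in Y$ and $1\leq k\leq m+n+1$ put $G^k(y)=f^{-1}(N(y,kr))$. Color $y$ by the least $k\geq 1$ for which $\mu(G^{k+1}(y))\leq k$. Such a $k$ exists and is at most $m+n$. If $y$ has color $k$, then
\begin{equation}\label{Stable}
\mu(G^{k+1}(y))\leq k\leq\mu(G^k(y)),
\end{equation}
where the second inequality is trivial for $k=1$ and follows from minimality for $k>1$.

Let $y_0,\ldots,y_T$ be an $r$-chain of color $k$, and put $G_t=G^k(y_t)$. For $t<T$ the set $H=G^{k+1}(y_t)$ contains $G_t$ and $G_{t+1}$, while by \eqref{Stable} the value $\mu(H)$ does not exceed $\mu(G_t)$ or $\mu(G_{t+1})$. Monotonicity of the two summands forces
$$\sigma(G_t)=\sigma(H)=\sigma(G_{t+1})\qquad\text{and}\qquad\max c(G_t)=\max c(G_{t+1}).$$
A point of $H$ outside $N(G_t,s)$ would give $\sigma(H)>\sigma(G_t)$. Hence $H\subset N(G_t,s)$, and likewise $H\subset N(G_{t+1},s)$. Thus $G_0,\ldots,G_T$ is an $(R,s)$-ribbon, and the color $\max c(G_0)$ occurs in each of its members. Its size is therefore at most $D$. Since $y_t\in f(G_t)$, the chain $y_0,\ldots,y_T$ has diameter at most $D$.

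We have partitioned $Y$ into $m+n$ sets in which $r$-chains have diameter at most $D$, so $\asdim(Y)\leq m+n-1$.
\end{proof}

The asymptotic Assouad--Nagata dimension $\asdim_{AN}$ is defined like $\asdim$, with the control $\alpha$ required to be affine. Under the hypotheses of the next corollary, \cite[Theorem 1.6]{MV} gives the bound $n(\asdim_{AN}(X)+1)-1$.

\begin{Corollary}
If $f\colon X\to Y$ is coarsely surjective, and is coarse and coarsely $n$-to-$1$ with affine controls, then
$$\asdim_{AN}(Y)\leq\asdim_{AN}(X)+n-1.$$
\end{Corollary}

\begin{proof}
Run the preceding proof with $m=\asdim_{AN}(X)$ and $\alpha,\beta,\omega$ affine. Then $R$ and $s$ are affine in $r$. The recursion \eqref{Scales} stops after $L$ steps, and $L$ depends only on $m$ and $n$, so $D=D_L$ is affine in $r$. Remark \ref{Surjective} preserves affine controls.
\end{proof}

\subsection{Dimension preserving theorem for coarsely open maps}

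When the fibers over a chain already form a ribbon, there is no need to count sheets. We show that this is the case for the coarsely open maps of \cite{AV}.

Fix basepoints in $X$ and $Y$, and let $|\cdot|$ denote the distance to the basepoint. Call $\theta\colon[0,\infty)\to[0,\infty)$ a \textbf{gauge} if it is nondecreasing and unbounded, and put $N(A,\theta)=\bigcup_{x\in A}N(x,\theta(|x|))$. A map $f\colon X\to Y$ is \textbf{coarsely open} if for every unbounded $A\subset X$ and every gauge $\theta$ there is a gauge $\tilde\theta$ with $N(f(A),\tilde\theta)\subset f(N(A,\theta))$.

\begin{Lemma}\label{Lifting}
Suppose $f\colon X\to Y$ is coarse and coarsely open. For every $r>0$ there is $s>0$ such that $f^{-1}(y)\subset N(f^{-1}(y'),s)$ whenever $y,y'\in f(X)$ and $d(y,y')\leq r$.
\end{Lemma}

\begin{proof}
Otherwise, for some $r$ and all $k\geq 1$ there are $x_k\in X$ and $y_k\in f(X)$ with $d(f(x_k),y_k)\leq r$ and $x_k\notin N(f^{-1}(y_k),k)$. Preimages of bounded sets are bounded, so $|f(x_k)|\to\infty$, and hence $|x_k|\to\infty$. Passing to a subsequence, we may assume that $|x_k|$ is strictly increasing and that
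\begin{equation}\label{Sparse}
d(f(x_j),f(x_k))>r+\omega(\max\{j,k\})\qquad\text{for } j\neq k.
\end{equation}
Let $A=\{x_k\mid k\geq 1\}$, and let $\theta(a)$ be the number of $k$ with $|x_k|\leq a$, so that $N(A,\theta)=\bigcup_j N(x_j,j)$. For large $k$ we have $y_k\in N(f(A),\tilde\theta)$, and so $y_k\in f(N(x_j,j))$ for some $j$. The choice of $x_k$ excludes $j=k$, and \eqref{Sparse} excludes $j\neq k$.
\end{proof}

\begin{Theorem}[\cite{AV}, for proper spaces]\label{Open}
If $f\colon X\to Y$ is a coarse, coarsely open, coarsely surjective, coarsely $n$-to-$1$ map of metric spaces, then
$$\asdim(Y)=\asdim(X).$$
\end{Theorem}

\begin{proof}
An $r$-chain in $X$ maps to an $\omega(r)$-chain in $Y$. Pulling colorings back and applying Lemma \ref{Chains} therefore gives $\asdim(X)\leq\asdim(Y)$.

Conversely, suppose $m=\asdim(X)$ is finite and fix $r>0$. Choose $s\geq\beta(2)$ as in Lemma \ref{Lifting}, and apply Theorem \ref{Coloring} with $R=1$. Give each point of $f(X)$ the color of one of its preimages. The fibers over an $r$-chain of color $i$ form a $(1,s)$-ribbon in which every member contains the color $i$, so the chain has diameter at most $D$. Hence $\asdim(Y)=\asdim(f(X))\leq m$.
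\end{proof}

\begin{Remark}
Openness entered only through the conclusion of Lemma \ref{Lifting}. Suppose a finite group $\Gamma$ acts on $X$ by isometries, and give $\Gamma\backslash X$ the Hausdorff metric. The quotient map is coarse and coarsely $|\Gamma|$-to-$1$ \cite[Example 4.2]{DV}, and it satisfies that conclusion with $s=r$. So the same proof gives Kasprowski's theorem \cite{K} that $\asdim(\Gamma\backslash X)=\asdim(X)$.
\end{Remark}

\end{document}
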